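\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\sfu}{{\sf u}}
\newcommand{\sfv}{{\sf v}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\dashint}{\mathop{\rlap{\,--}\!\int}\nolimits}

\begin{document}

\title[Elliptic equations with $L_d$-drift]
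{A short proof of Krylov's theorems on fully nonlinear
elliptic equations with $L_d$-drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fully nonlinear equations, unbounded drift, interior estimates,
policy iteration}
\subjclass[2020]{35J60, 35J15}

\begin{abstract}
We give a short proof of two theorems of N.V.~Krylov on equations
$H(u,Du,D^2u,x)=0$ with drift in $L_d$ and BMO type dependence on $x$.
They are the interior $W^2_p$-estimate and the solvability of the
Dirichlet problem in $W^2_{p,\loc}$, for $p\in(d_0,d)$.
The proof starts from classical results. It uses neither diffusion
processes nor the existence theory for nonconvex equations with bounded
drift, and it removes one of the original assumptions.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note is about the equation
\begin{equation}\label{eq}
H[u](x):=H\big(u(x),Du(x),D^2u(x),x\big)=0
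\end{equation}
in a bounded open set $\Omega\subset\bR^d$, $d\geq2$. The arguments of
$H(\sfu,x)$ are $x\in\bR^d$ and $\sfu=(\sfu',\sfu'')$, where
$\sfu'=(\sfu'_0,[\sfu'])\in\bR\times\bR^d$ and $\sfu''$ lies in the space
$\bS$ of symmetric $d\times d$ matrices. The function $H$ may grow like
$\gb(x)|Du|$ with $\gb\in L_d$, and it need not be convex in $\sfu''$.

Without first-order terms, interior $W^2_p$-estimates go back to
Caffarelli \cite{Ca89} for $p>d$, and to Escauriaza \cite{Es93} for $p$
slightly below $d$. Equations with bounded drift, BMO type dependence on
$x$, and relaxed convexity are treated for $p>d$ in Krylov's book
\cite{Kr18}. In \cite{Kr20} Krylov proved an interior estimate and an
existence theorem for $\gb\in L_d$ and $p\in(d_0,d)$. We reprove both.

The proof in \cite{Kr20} imports five estimates for linear equations with
$L_d$-drift from the probabilistic papers \cite{KrSDE,KrDiff}. These are a
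maximum principle in $L_p$, a resolvent estimate, an estimate of Lin's
type, and interior and boundary H\"older estimates. It also imports from
\cite{Kr18} a local Fefferman--Stein theorem and the existence theorem for
nonconvex equations with bounded drift. Jung and Woo \cite{JW} later proved
the maximum principle analytically, using adjoint solutions and
Monge--Amp\`ere equations. A version for Morrey drift is in \cite{DK}; for
$\gb\in L_d$ its constants depend on more than the norm of $\gb$.
The extension of \cite{Kr20} to Morrey drift in \cite{KrM} builds on
\cite{Kr20} and on the same existence theorem from \cite{Kr18}.

Of these imported results we need only the maximum principle, and we prove
it in Lemma \ref{lem:mp}. The interior estimate then comes from one
inequality for level sets. For existence, we replace $H$ by a minimum of
shifted Pucci operators, for which a monotone iteration converges. All
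passages to the limit rest on Lin's estimate without drift.

We now describe the setting of \cite{Kr20}. Fix $\delta\in(0,1]$ and let
$\bS_\delta$ consist of the matrices in $\bS$ with eigenvalues in
$[\delta,\delta^{-1}]$. Write
$$
a\cdot M=a^{ij}M_{ij},\qquad |M|^2=M\cdot M,\qquad
P(M)=\max_{a\in\bS_\delta}a\cdot M .
$$
We call a function $\Phi$ on $\bS$ \emph{elliptic} if it is Lipschitz and
its gradient is in $\bS_\delta$ wherever it exists. Equivalently,
\begin{equation}\label{ell}
\Phi(M)-\Phi(M')\leq P(M-M')\quad\text{for all }M,M'\in\bS .
\end{equation}
Fix constants $\|b\|,K_0,K_F\geq0$ and nonnegative functions $\bar G$ and
$\gb$, with $\|\gb\|_{L_d(\bR^d)}\leq\|b\|$. We suppose that every point of
$\partial\Omega$ is touched by a ball lying outside $\Omega$.

As usual, $B_r(x)$ is an open ball and $B_r=B_r(0)$. For a ball $B$, the
concentric ball $t$ times as large is $tB$, and $\dashint_B$ is the mean
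over $B$. For an open set $\cO$ put
$\cO^\rho=\{x\in\cO:\dist(x,\partial\cO)>\rho\}$. Equations and
inequalities involving derivatives are understood almost everywhere.

\begin{assumption}\label{A1}
We have $H=F+G$ with Borel functions $F=F(\sfu'_0,\sfu'',x)$ and
$G=G(\sfu,x)$ such that $F(0,0,x)=0$ and
$$
|G(\sfu,x)|\leq\hat\theta|\sfu''|+K_0|\sfu'_0|+\gb(x)|[\sfu']|+\bar G(x).
$$
\end{assumption}

\begin{assumption}\label{A2}
(i) $F$ is $K_F$-Lipschitz in $\sfu''$.

(ii) There are $R_0\in(0,1]$ and $\tau_0\geq0$ with the following property.
To every $\sfu'_0\in\bR$ and every ball $B\subset\Omega$ of radius at most
$R_0$ there corresponds a convex elliptic function $\bar F$ on $\bS$ such
that $\bar F(0)=0$ and
$$
\dashint_B\sup_{\tau>\tau_0}\tau^{-1}
|F(\sfu'_0,\tau M,x)-\bar F(\tau M)|\,dx\leq\theta
\quad\text{whenever }|M|=1 .
$$

(iii) For a continuous increasing function $\omega_F$ with $\omega_F(0)=0$
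and all $x\in\Omega$,
$$
|F(\sfu'_0,M,x)-F(\sfv'_0,M,x)|\leq\omega_F(|\sfu'_0-\sfv'_0|)\,|M| .
$$
\end{assumption}

These assumptions give $F(\sfu'_0,0,x)=0$ in $\Omega$. For
$u\in C(\bar\Omega)$ let $\omega_u$ be the modulus of continuity of $u$ in
$\Omega$, and put $\omega_{F,u,\Omega}(r)=\omega_F(\omega_u(r))$.

To specify the range of $p$, consider the operators
$L=a^{ij}D_{ij}+b^iD_i$ with measurable coefficients such that $a$ is
$\bS_\delta$-valued and $\|b\|_{L_d(\bR^d)}\leq\|b\|$. Let
$d_0=d_0(d,\delta,\|b\|)$ be the infimum of those $q>d/2$ for which there
is $N=N(d,\delta,\|b\|,q)$ such that
\begin{equation}\label{mp}
u\leq\sup_{\partial\cO}u+N(\diam\cO)^{2-d/q}\|(Lu)_-\|_{L_q(\cO)}
\quad\text{in }\cO
\end{equation}
for all such $L$, all bounded open $\cO$, and all
$u\in W^2_{q,\loc}(\cO)\cap C(\bar\cO)$. By H\"older's inequality,
\eqref{mp} holds for every $q>d_0$. Lemma \ref{lem:mp} shows that $d_0<d$.
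We also set
$$
d_*=d_0(d,\delta,0)\leq d_0 .
$$
The exponent called $d_0$ in \cite{Kr20} satisfies \eqref{mp}, by Theorem
2.1 there. Hence our range of $p$ contains the range in \cite{Kr20}.

For $p\in(d_*,d)$, Lemma \ref{lem:main} provides a number
$\kappa=\kappa(d,p,\delta)>0$. Choose $\bar R(p)\in(0,1]$ so that
$\|\gb\|_{L_d(B_{\bar R(p)}(x))}\leq\kappa$ for all $x\in\Omega$. The radius
$\bar R(p)$ of \cite{Kr20} is likewise defined by requiring the
$L_d$-norm of $\gb$ on balls to be less than a structural constant.

\begin{theorem}\label{T1}
Let $p\in(d_*,d)$. There are $\hat\theta,\theta\in(0,1]$, determined by
$d,p,\delta,K_F$, such that the following holds under Assumptions \ref{A1}
and \ref{A2}. If $u\in W^2_{p,\loc}(\Omega)\cap C(\bar\Omega)$ solves
\eqref{eq} in $\Omega$ and $0<\rho\leq\bar R(p)$, then
\begin{equation}\label{est}
\|u\|_{W^2_p(\Omega^\rho)}\leq N\|\bar G\|_{L_p(\Omega)}
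+N\rho^{-2}\sup_\Omega|u|+N\tau_0 .
\end{equation}
Here $N$ depends only on $K_0,K_F,d,p,\delta,\diam\Omega$, and a number
$r_1\in(0,R_0]$ such that $\omega_{F,u,\Omega}(r_1)\leq\kappa/3$.
\end{theorem}

Existence requires two further assumptions.

\begin{assumption}\label{A3}
$H$ is continuous in $\sfu$ and elliptic in $\sfu''$.
\end{assumption}

\begin{assumption}\label{A4}
$H(\sfu',0,x)\sign\sfu'_0\leq\gb(x)|[\sfu']|+\bar G(x)$ for all $\sfu'$
and $x$.
\end{assumption}

\begin{theorem}\label{T2}
Let $p\in(d_0,d)$, $\bar G\in L_p(\Omega)$, and $g\in C(\partial\Omega)$.
Let Assumptions \ref{A1}--\ref{A4} hold with $\hat\theta,\theta$ from
Theorem \ref{T1}. Then \eqref{eq} has a solution
$u\in W^2_{p,\loc}(\Omega)\cap C(\bar\Omega)$ equal to $g$ on
$\partial\Omega$, and
\begin{equation}\label{sup}
|u|\leq N\|\bar G\|_{L_p(\Omega)}+\sup_{\partial\Omega}|g|,
\qquad N=N(p,d,\delta,\|b\|,\diam\Omega).
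\end{equation}
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{Kr20}, slightly strengthened.
Assumption 1.4 of \cite{Kr20}, on the ellipticity of $F$ where $\bar G$ is
large, is not needed. The same $\hat\theta,\theta$ serve in both theorems,
and they do not depend on $\|b\|$.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Lemma \ref{lem:mp} is due to
Krylov \cite{KrSDE}, who followed the scheme of Fabes and Stroock
\cite{FS}. Our proof replaces his stopping times by a comparison argument.
The choice of a spherical shell with small drift appears in \cite{JW}; see
also \cite{Sa10}.

The level set method of Section \ref{S3} is that of \cite{Ca89,Es93,CP}.
The absorption of the drift by Sobolev's inequality is from \cite{Kr20},
and Lemma \ref{lem:net} is a form of Lemma 10.4.1 of \cite{Kr18}.

The idea of making the operator convex for large Hessians is Krylov's
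\cite{Kr12}. He uses a different truncation and solves the resulting
equation by finite differences. The iteration in Lemma \ref{lem:solve} is
Howard's \cite{Ho}. For parabolic Bellman equations, Miao \cite{Mi} has
proved its convergence by a related use of a growth estimate.
\end{remark}

Throughout, $N$ denotes a constant that may change from line to line.
Inside a proof it depends only on the quantities allowed in the statement.

\section{Some classical results and their consequences}\label{S2}

Besides standard real analysis, the solvability of linear equations with
smooth coefficients \cite[Theorems 6.14 and 9.15]{GT}, and the
Schauder--Tychonoff theorem, we use the following four theorems.

The first is Aleksandrov's estimate \cite[Theorem 9.1]{GT}.

\begin{theorem}\label{T:A}
Estimate \eqref{mp} holds for $q=d$, with a constant
$N_A=N_A(d,\delta,\|b\|)$.
\end{theorem}

The second is Gehring's lemma, in the form of \cite[Proposition 5.1]{GM}.
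We write $d'=d/(d-1)$.

\begin{theorem}\label{T:G}
Let $0\leq\Gamma\in L_{d'}(B_2)$, and suppose that
$$
\Big(\dashint_B\Gamma^{d'}dx\Big)^{1/d'}\leq C\dashint_{2B}\Gamma\,dx
$$
for all balls $B$ with $2B\subset B_2$. Then
$\|\Gamma\|_{L_{d'+\varepsilon}(B_1)}\leq N\|\Gamma\|_{L_{d'}(B_2)}$, where
$\varepsilon>0$ and $N$ depend only on $d$ and $C$.
\end{theorem}

The third combines the Krylov--Safonov estimate \cite[Corollary 9.24]{GT}
with the one-sided form of Lin's estimate \cite{Lin}; see
\cite[Chapter 7]{CC} or \cite[Proposition 3.1]{ASS}. The last reference
bounds the least eigenvalue of $D^2v$ from below. The inequality
$a\cdot D^2v\leq0$ then bounds the other eigenvalues from above.

\begin{theorem}\label{T:KS}
There are positive $\alpha,\gamma,N$, depending only on $d,\delta$, with
the following property. Let $a$ be $\bS_\delta$-valued, $v\in C^2(B_2)$,
and $|v|\leq1$.

(i) If $a\cdot D^2v=0$, then $\osc_{B_r}v\leq Nr^\alpha$ for $r\leq1$.

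(ii) If $a\cdot D^2v\leq0$, then
$|\{x\in B_1:|D^2v|>t\}|\leq Nt^{-\gamma}$ for $t>0$.
\end{theorem}

The fourth is the Evans--Krylov theory of convex equations. For (i) see
\cite[Chapters 6 and 9]{CC} or \cite{Sa88}. Part (ii) is a case of
\cite[Theorem 17.18]{GT} on Bellman equations. That theorem is applied on
each component of $\Omega$, and the usual exterior ball barriers do not
depend on the component.

\begin{theorem}\label{T:EK}
(i) Let $\bar F$ be convex and elliptic, $\bar F(0)=0$, and
$\phi\in C(\partial B_3)$. Then $\bar F(D^2v)=0$ has a solution
$v\in C^2(B_3)\cap C(\bar B_3)$ equal to $\phi$ on $\partial B_3$, and
$|D^2v|\leq N(d,\delta)\sup|\phi|$ in $B_1$.

(ii) Let $A:\bR^d\to\bS$ and $c:\bR^d\to\bR$ be smooth, and let
$g\in C(\partial\Omega)$. Then $P(D^2v-A(x))+c(x)=0$ has a solution
$v\in C^2(\Omega)\cap C(\bar\Omega)$ equal to $g$ on $\partial\Omega$.
\end{theorem}

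We often linearize as follows. If $\Phi(M,x)$ is elliptic in $M$ and
measurable in $x$, then
\begin{equation}\label{lin}
\Phi(D^2u,x)-\Phi(D^2v,x)=a\cdot D^2(u-v)
\end{equation}
with a measurable $\bS_\delta$-valued $a$. Indeed, by \eqref{ell} the
left-hand side lies between the minimum and the maximum of
$a\cdot D^2(u-v)$ over the convex set $\bS_\delta$.

\begin{lemma}\label{lem:mp}
Estimate \eqref{mp} holds for some $q=q(d,\delta,\|b\|)\in(d/2,d)$.
\end{lemma}

\begin{proof}
Dilations preserve the $L_d$-norm of the drift, so it suffices to prove
\eqref{mp} for $\cO\subset B_1$ without the factor
$(\diam\cO)^{2-d/q}$. For $q\in(d/2,d)$, the operator $L$ is bounded from
$W^2_q$ to $L_q$, and $W^2_q\subset C$. Hence we may shrink $\cO$, mollify
$u$, and then mollify $a$ and $b$. So let $u,a,b$ be smooth.

For $f\in L_d(B_2)$, let $Rf\in W^2_d(B_2)$ solve $LRf=-f$ with zero
boundary values. Fix $x_0\in\cO$. By Theorem \ref{T:A},
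$$
Rf(x_0)=\int_{B_2}\Gamma f\,dx,\qquad\Gamma\geq0,\qquad
\|\Gamma\|_{L_{d'}(B_2)}\leq N,
$$
and $u\leq\sup_{\partial\cO}u+R(I_\cO(Lu)_-)$ in $\cO$. Thus it is enough
to bound $\Gamma$ in $L_{d'+\varepsilon}(B_1)$. By duality, the hypothesis
of Theorem \ref{T:G} follows from this claim.

\emph{Let $B=B_r(z)$ and $2B\subset B_2$. If $f\geq0$ vanishes outside $B$
and $\|f\|_{L_d}\leq1$, then $Rf\leq Nr^{-1}RI_{2B}$.}

Take $\Lambda>0$, put $w=Rf-\Lambda RI_{2B}$, and suppose that
$m:=\max w>0$. We have to show that $\Lambda\leq N/r$.

Fix an integer $k\geq1$ with $k\geq(8N_A\|b\|)^d$, and cut $2B\setminus B$
into $k$ concentric shells of width $2h=r/k$. On one of them the
$L_d$-norm of $b$ is at most $1/(8N_A)$. Let $y$ be a maximum point of $w$
on the middle sphere of that shell. We have $Lw\geq0$ outside this sphere,
$Lw\geq-f$ inside it, and $w=0$ on $\partial B_2$. Therefore Theorem
\ref{T:A} gives
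$$
m\leq w(y)+4N_Ar .
$$
On the other hand, $Lw=\Lambda$ in $B_h(y)$. With $\nu=\delta/(2d)$, it
follows that
$$
L\big(w+\nu\Lambda(h^2-|x-y|^2)\big)\geq-2\nu\Lambda h|b|
\quad\text{in }B_h(y).
$$
Theorem \ref{T:A} in this ball gives
$$
w(y)+\nu\Lambda h^2\leq m+4N_A\nu\Lambda h^2\|b\|_{L_d(B_h(y))}
\leq m+\nu\Lambda h^2/2 .
$$
Together these inequalities yield $\nu\Lambda h^2\leq8N_Ar$, that is,
$\Lambda\leq N/r$.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $q\in(d_*,d)$, let $a$ be measurable and $\bS_\delta$-valued, and let
$w\in W^2_q(B_2)$. Put $f=a\cdot D^2w$. Then, for $r\in(0,1]$ and $t>0$,
\begin{gather}
\osc_{B_r}w\leq Nr^\alpha\sup_{B_2}|w|+N\|f\|_{L_q(B_2)},\label{osc}\\
|\{x\in B_1:|D^2w|>t\}|\leq Nt^{-\gamma}
\big(\sup_{B_2}|w|+\|f_+\|_{L_q(B_2)}\big)^\gamma,\label{meas}
\end{gather}
where $N=N(d,\delta,q)$.
\end{lemma}

\begin{proof}
By approximation we may take $w$ and $a$ smooth. For $\phi=f$ or
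$\phi=f_+$, let $w_0\in C^2(\bar B_2)$ solve $a\cdot D^2w_0=-\phi$ with
zero boundary values. By \eqref{mp} without drift,
$|w_0|\leq N\|\phi\|_{L_q(B_2)}$. If $\phi=f$, Theorem \ref{T:KS}(i)
applies to $w+w_0$ and gives \eqref{osc}. If $\phi=f_+$, Theorem
\ref{T:KS}(ii) applies to both $w_0$ and $w+w_0$ and gives \eqref{meas}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

Fix $p\in(d_*,d)$. Let $q<\bar q$ divide the interval $(d_*,p)$ into three
equal parts, and define $s$ by $1/s=1/q-1/\bar q$. In the next two lemmas
all constants depend only on $d,p,\delta$.

\begin{lemma}\label{lem:ball}
There is $N_0\geq1$ such that, if $\bar F$ is convex and elliptic,
$\bar F(0)=0$, $u\in W^2_q(B_3)$, and $|u|\leq1$, then
$$
|\{x\in B_1:|D^2u|>N_0\}|\leq N\|\bar F(D^2u)\|^\gamma_{L_q(B_3)} .
$$
\end{lemma}

\begin{proof}
Take $v$ from Theorem \ref{T:EK}(i) with $\phi=u$, and choose $N_0$ so
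that $|D^2v|\leq N_0-1$ in $B_1$. By \eqref{lin}, the function $w=u-v$
satisfies $a\cdot D^2w=\bar F(D^2u)$. It vanishes on $\partial B_3$, so
$|w|\leq N\|\bar F(D^2u)\|_{L_q(B_3)}$ by \eqref{mp}. Now use \eqref{meas}
with $t=1$.
\end{proof}

The following lemma does not mention $H$. This will let us apply it to the
approximating equations of Section \ref{S4} as well.

\begin{lemma}\label{lem:main}
There is $\kappa\in(0,1]$ with the following property. Let $\cO$ be bounded
and open, $\rho\in(0,1]$, $u\in W^2_{p,\loc}(\cO)\cap C(\bar\cO)$, and let
$\gc,f\geq0$ be measurable. Suppose that for every ball $B\subset\cO$ of
radius at most $\rho$ there are a function $\beta\geq0$ and a convex
elliptic $\bar F$, with $\bar F(0)=0$, such that
\begin{equation}\label{hyp}
\begin{gathered}
|\bar F(D^2u)|\leq\beta|D^2u|+\gc|Du|+f\quad\text{in }B,\\
\dashint_B\beta^s\,dx\leq\kappa^s,\qquad\|\gc\|_{L_d(B)}\leq\kappa .
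\end{gathered}
\end{equation}
Then
$$
\|u\|_{W^2_p(\cO^\rho)}\leq N\|f\|_{L_p(\cO)}
+N\rho^{-2}|\cO|^{1/p}\sup_\cO|u| .
$$
\end{lemma}

\begin{proof}
Replacing $\cO$ by $\cO^\eta$ and letting $\eta\downarrow0$ at the end, we
may assume that $u\in W^2_p(\cO)$. Put $S=|\cO|^{1/p}\sup_\cO|u|$.

\emph{Step 1: the drift.} For $z\in\cO^r$ and $B=B_r(z)$, the inequalities
of H\"older and Sobolev give
$$
\|\gc Du\|_{L_p(B)}\leq N\|\gc\|_{L_d(B)}
\big(\|D^2u\|_{L_p(B)}+r^{-2}\|u\|_{L_p(B)}\big).
$$
Raising this to the power $p$ and integrating over $z\in\cO^r$, we get
\begin{equation}\label{drift}
\|\gc Du\|_{L_p(\cO^{2r})}\leq N\sup_{z\in\cO^r}\|\gc\|_{L_d(B_r(z))}
\big(\|D^2u\|_{L_p(\cO)}+r^{-2}S\big).
\end{equation}

\emph{Step 2: level sets.} Let $\bM\phi(x)$ be the supremum of
$(\dashint_B|\phi|^{\bar q})^{1/\bar q}$ over all balls $B$ containing $x$.
The function $\bM\phi$ is lower semicontinuous, and the operator $\bM$ is
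bounded in $L_p$ because $\bar q<p$. Fix $r\leq\rho/17$ and
$\varepsilon\in(0,1]$, and set
\begin{gather*}
U=\bM(I_\cO|D^2u|),\qquad\tilde f=I_{\cO^{2r}}(\gc|Du|+f),\\
V=r^{-2}\sup_\cO|u|+\varepsilon^{-1}(\kappa U+\bM\tilde f).
\end{gather*}
For $\lambda>0$ consider the set
$E=\{x\in\cO^{17r}:V(x)\leq\lambda<U(x)\}$. Around each $x\in E$ take the
ball of radius $r\wedge\dist(x,\{U\leq\lambda\})$. By Vitali's lemma, there
are disjoint balls $B^i=B_{r_i}(x_i)\subset\{U>\lambda\}$ in this family
such that the balls $5B^i$ cover $E$. Note that $15B^i\subset\cO^{2r}$.

For each $i$ there is an affine function $\ell$ such that
\begin{equation}\label{flat}
|u-\ell|\leq N_1\lambda(5r_i)^2\quad\text{in }15B^i,
\end{equation}
where $N_1\geq1$. Indeed, if $r_i=r$, take $\ell=0$ and use
$V(x_i)\leq\lambda$. If $r_i<r$, then $15B^i$ contains a point where
$U\leq\lambda$, and \eqref{flat} follows from the Sobolev--Poincar\'e
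inequality, since $\bar q>d/2$.

Let $\bar F$ correspond to the ball $15B^i$. By \eqref{hyp} and H\"older's
inequality,
$$
\Big(\dashint_{15B^i}|\bar F(D^2u)|^q\,dx\Big)^{1/q}
\leq\kappa U(x_i)+\bM\tilde f(x_i)\leq\varepsilon\lambda .
$$
With $\mu=N_1\lambda$, apply Lemma \ref{lem:ball} to the function
$\mu^{-1}(5r_i)^{-2}(u-\ell)(x_i+5r_ix)$ and the operator
$\mu^{-1}\bar F(\mu M)$. It gives
$$
|\{x\in5B^i:|D^2u|>N_0N_1\lambda\}|\leq N\varepsilon^\gamma|B^i| .
$$
We sum over $i$ and use that $|D^2u|\leq U$ almost everywhere, to obtain
$$
|\{x\in\cO^{17r}:|D^2u|>N_0N_1\lambda\}|
\leq N\varepsilon^\gamma|\{U>\lambda\}|+|\{x\in\cO:V>\lambda\}| .
$$
Multiply by $\lambda^{p-1}$ and integrate in $\lambda$. The boundedness of
$\bM$ and \eqref{drift} lead to
\begin{equation}\label{step}
\begin{split}
\|D^2u\|_{L_p(\cO^{17r})}\leq{}&
N_2\big(\varepsilon^{\gamma/p}+\kappa/\varepsilon\big)\|D^2u\|_{L_p(\cO)}\\
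&+N\varepsilon^{-1}\big(\|f\|_{L_p(\cO)}+r^{-2}S\big).
\end{split}
\end{equation}

\emph{Step 3: absorption.} Choose $\varepsilon$, and then $\kappa$, so that
$N_2(\varepsilon^{\gamma/p}+\kappa/\varepsilon)\leq1/8$. Let
$\varphi(\sigma)=\|D^2u\|_{L_p(\cO^\sigma)}$. For $\sigma\leq\rho$,
estimate \eqref{step} with $\cO^{\sigma/2}$ in place of $\cO$ and
$17r=\sigma/2$ gives
$$
\varphi(\sigma)\leq\varphi(\sigma/2)/8+N\|f\|_{L_p(\cO)}+N\sigma^{-2}S .
$$
Since $\varphi$ is bounded, iteration yields
$\varphi(\sigma)\leq N\|f\|_{L_p(\cO)}+N\sigma^{-2}S$. Finally,
$\|u\|_{L_p(\cO)}\leq S$, and $\|Du\|_{L_p(\cO^\rho)}$ is estimated by
\eqref{drift} with $\gc=1$, $r=\rho/4$, and $\cO^{\rho/2}$ in place of
$\cO$.
\end{proof}

It remains to derive \eqref{hyp} from our assumptions. Put
$K=K_F+\sqrt d/\delta$.

\begin{lemma}\label{lem:net}
There are $\hat\theta,\theta\in(0,1]$, depending only on $d,p,\delta,K_F$,
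such that Assumptions \ref{A1} and \ref{A2} imply the following. Let
$u\in W^2_{p,\loc}(\Omega)\cap C(\bar\Omega)$ and $B=B_r(z)\subset\Omega$,
where $r\leq R_0$ and $\omega_{F,u,\Omega}(r)\leq\kappa/3$. Let $\bar F$
correspond to $B$ and $\sfu'_0=u(z)$. Then there is $\beta\geq0$ with
$\dashint_B\beta^s\,dx\leq\kappa^s$ such that, in $B$ and for all
$M\in\bS$,
\begin{equation}\label{str}
|H(u,Du,M,x)-\bar F(M)|\leq\beta|M|+\gb|Du|+K_0|u|+\bar G+K\tau_0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Psi(M,x)=F(u(z),M,x)-\bar F(M)$ is $K$-Lipschitz in $M$ and
vanishes at $M=0$. Hence
$$
\beta_0(x):=\sup_{|M|>\tau_0}|\Psi(M,x)|/|M|\leq K,\qquad
|\Psi(M,x)|\leq\beta_0(x)|M|+K\tau_0 .
$$
If $M_1,\dots,M_m$ is an $\eta$-net in the unit sphere of $\bS$, then
$$
\beta_0(x)\leq K\eta+\sum_{j=1}^m\sup_{\tau>\tau_0}\tau^{-1}
|\Psi(\tau M_j,x)| .
$$
So $\dashint_B\beta_0^s\,dx\leq K^{s-1}(K\eta+m\theta)$. Choose $\eta$,
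and then $\theta$, to make this at most $(\kappa/3)^s$, and let
$\hat\theta=\kappa/3$. By Assumptions \ref{A1} and \ref{A2}(iii),
inequality \eqref{str} holds with $\beta=\beta_0+2\kappa/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $M=D^2u(x)$ in \eqref{str} and use $H[u]=0$. We see that Lemma
\ref{lem:main} applies with $\cO=\Omega$, $\gc=\gb$,
$f=K_0|u|+\bar G+K\tau_0$, and $r_1\rho$ in place of $\rho$. Since
$\Omega^\rho\subset\Omega^{r_1\rho}$, this proves \eqref{est}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

Now $p\in(d_0,d)$. Let $\cW$ be the set of functions in
$W^2_{p,\loc}(\Omega)\cap C(\bar\Omega)$ that equal $g$ on
$\partial\Omega$. For $u_n,u\in\cW$ we write $u_n\Rightarrow u$ if
$u_n\to u$ uniformly in $\bar\Omega$ and weakly in $W^2_{p,\loc}(\Omega)$,
and $Du_n\to Du$ almost everywhere. We first prove a compactness lemma and
a lemma on passing to the limit.

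\begin{lemma}\label{lem:comp}
Let $u_n\in\cW$ satisfy $|u_n|\leq C_0$ and
\begin{equation}\label{ineq}
|a_n\cdot D^2u_n|\leq\gb|Du_n|+f,
\end{equation}
where the $a_n$ are measurable and $\bS_\delta$-valued and
$f\in L_p(\Omega)$. Then the $u_n$ are equicontinuous at every point of
$\partial\Omega$. If they are also bounded in $W^2_p(\Omega^\rho)$ for
every $\rho>0$, then $u_n\Rightarrow u$ along a subsequence, for some
$u\in\cW$.
\end{lemma}

\begin{proof}
Let $x_0\in\partial\Omega$. For small $r$, take a ball $B_r(y)$ outside
$\Omega$ with $|x_0-y|=r$. Put $k=d\delta^{-2}$ and
$\psi(x)=1-(r/|x-y|)^k$. In $\bar\Omega$ we have $\psi\geq0$,
$|D\psi|\leq k/r$, and $P(D^2\psi)\leq0$. Also $\psi\geq1/2$ on
$\partial B_{2r}(y)$.

In $\cO=\Omega\cap B_{2r}(y)$ consider $w=\pm(u_n-g(x_0))-4C_0\psi$. On
$\partial\cO$ it does not exceed $\omega_g(3r)$, where $\omega_g$ is the
modulus of continuity of $g$. Let $L$ have coefficients $a_n$ and
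$b=\pm\gb Du_n/|Du_n|$, with $b=0$ where $Du_n=0$. Then
$Lw\geq-f-4C_0k\gb/r$. By \eqref{mp} and H\"older's inequality, in $\cO$,
\begin{equation*}
\begin{split}
|u_n-g(x_0)|\leq{}&4C_0\psi+\omega_g(3r)\\
&+Nr^{2-d/p}\|f\|_{L_p(\Omega)}+NC_0\|\gb\|_{L_d(B_{2r}(y))},
\end{split}
\end{equation*}
with $N$ independent of $n$ and $r$. The last three terms tend to zero with
$r$, and $\psi(x_0)=0$. This proves the first assertion. The second follows
from the embedding theorems and the Arzel\`a--Ascoli theorem.
\end{proof}

In particular, every sequence in
$$
\cK(C)=\{u\in\cW:|P(D^2u)|\leq C\}
$$
has a subsequence that converges in the sense of $\Rightarrow$. Indeed, its
terms satisfy \eqref{ineq} with $f=C$. They are bounded by \eqref{mp}, and
Lemma \ref{lem:main} applies to them with $\bar F=P$ and $\beta=\gc=0$.

\begin{lemma}\label{lem:lim}
Let $\Phi_n(M,x)$ and $\Phi(M,x)$ be elliptic in $M$ and measurable in $x$.
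Suppose that $\Phi_n(M,x)\to\Phi(M,x)$ for almost all $x$ and all $M$.
If $\Phi_n(D^2u_n,x)=0$ and $u_n\Rightarrow u$, then $\Phi(D^2u,x)=0$.
\end{lemma}

\begin{proof}
Fix a ball $B$ with $2\bar B\subset\Omega$, and put
$e_n=\Phi(D^2u_n,x)$. The $\Phi_n$ have a common Lipschitz constant, so for
almost all $x$ they converge uniformly on bounded sets of $M$. Since
$D^2u_n$ is bounded in $L_p(2B)$, it follows that $e_n\to0$ in measure
on $2B$.

By \eqref{lin}, $e_n-e_m=a_{nm}\cdot D^2(u_n-u_m)$. These differences are
bounded in $L_p(2B)$ and tend to zero in measure as $n,m\to\infty$. Hence
they tend to zero in $L_q(2B)$. By \eqref{meas}, the sequence $D^2u_n$ is
Cauchy in measure on $B$. Its limit must be the weak limit $D^2u$, and so
$\Phi(D^2u,x)=\lim e_n=0$ in $B$.
\end{proof}

Next we solve a class of nonconvex equations that are bounded perturbations
of Pucci's equation.

\begin{lemma}\label{lem:solve}
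Let $n\geq1$. Let $c(\sfu',A,x)$, defined for $A\in\bS$ with $|A|\leq n$,
be bounded, continuous in $(\sfu',A)$, and measurable in $x$. Set
$$
\cH(\sfu',M,x)=\min_{|A|\leq n}\big[P(M-A)+c(\sfu',A,x)\big].
$$
Then the equation $\cH[u]=0$ has a solution in $\cW$.
\end{lemma}

\begin{proof}
The function $\cH$ is elliptic in $M$ and continuous in $\sfu'$. All
solutions appearing in this proof belong to $\cK(C)$ with
$C=n\sqrt d/\delta+\sup|c|$.

\emph{Step 1.} If $A(x)$ and $c_0(x)$ are measurable, $|A|\leq n$, and
$|c_0|\leq\sup|c|$, then the equation $P(D^2u-A)+c_0=0$ is solvable in
$\cW$. To see this, mollify $A$ and $c_0$, use Theorem \ref{T:EK}(ii), and
pass to the limit by the compactness of $\cK(C)$ and Lemma \ref{lem:lim}.

\emph{Step 2.} Let $c$ be independent of $\sfu'$. Start with $A_0=0$.
Given $A_k$, use Step 1 to find $u_k\in\cW$ such that
$$
P(D^2u_k-A_k)+c(A_k,x)=0 .
$$
Then let $A_{k+1}(x)$ be a measurable minimizer in the definition of
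$e_k(x):=\cH(D^2u_k(x),x)$, for instance the lexicographically first one.
Since $A_k$ is a competitor, $e_k\leq0$. By the equation for $u_{k+1}$ and
\eqref{lin},
$$
0\geq e_k=P(D^2u_k-A_{k+1})-P(D^2u_{k+1}-A_{k+1})
=a_k\cdot D^2(u_k-u_{k+1}).
$$
By \eqref{mp}, $u_k\geq u_{k+1}$. A monotone sequence in $\cK(C)$ converges
uniformly, so $u_k-u_{k+1}\to0$ uniformly. Now apply \eqref{meas} to these
differences, for which $f_+=0$. It shows that $D^2(u_k-u_{k+1})$, and hence
$e_k$, tends to zero locally in measure. Along a subsequence, $e_k\to0$
almost everywhere and $u_k\Rightarrow u$. Lemma \ref{lem:lim} with
$\Phi_k=\cH-e_k$ gives $\cH(D^2u,x)=0$.

\emph{Step 3.} In the general case, take $v$ in the Fr\'echet space
$X=W^1_{1,\loc}(\Omega)$. By Step 2, the equation $\cH(v,Dv,D^2u,x)=0$ has
a solution $u=Tv\in\cK(C)$. It is unique in $\cW$ by \eqref{lin} and
\eqref{mp}. The range of $T$ is relatively compact in $X$.

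Suppose that $v_k\to v$ in $X$. Every subsequence has a further one along
which $(v_k,Dv_k)\to(v,Dv)$ almost everywhere and $Tv_k\Rightarrow u$ for
some $u$. Lemma \ref{lem:lim} shows that $u=Tv$. Thus $T$ is continuous,
and by the Schauder--Tychonoff theorem it has a fixed point. This is the
required solution.
\end{proof}

To bring $H$ into this class, for an elliptic $\Phi$ define
$$
\Phi^{(n)}(M)=\min_{|A|\leq n}\big[P(M-A)+\Phi(A)\big].
$$
The function $\Phi^{(n)}$ is elliptic, and it is convex if $\Phi$ is. By
\eqref{ell}, $\Phi^{(n)}(M)=\Phi(M)$ for $|M|\leq n$. Considering the cases
$|M|\leq n$ and $|M|>n$ separately, we see that for elliptic $\Phi$
and $\Psi$
\begin{equation}\label{contr}
|\Phi^{(n)}(M)-\Psi^{(n)}(M)|\leq\max_{|A|\leq|M|}|\Phi(A)-\Psi(A)| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $h(\sfu',x)=H(\sfu',0,x)$ and $h_n=(-n)\vee(h\wedge n)$, and let
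$$
H_n=H^{(n)}-h+h_n ,
$$
where $H^{(n)}$ is formed with respect to $\sfu''$. The function
$c=H(\sfu',A,x)-h+h_n$ is bounded for $|A|\leq n$. So Lemma
\ref{lem:solve} gives $u_n\in\cW$ with $H_n[u_n]=0$.

\emph{Step 1: a uniform bound.} Since $H_n(\sfu',0,x)=h_n(\sfu',x)$,
formula \eqref{lin} gives
$$
a_n\cdot D^2u_n=-h_n(u_n,Du_n,x).
$$
The function $h_n$ inherits from $h$ the inequality of Assumption \ref{A4}.
Hence
$$
\pm a_n\cdot D^2u_n+\gb|Du_n|\geq-\bar G\quad\text{in }\{\pm u_n>0\}.
$$
Applying \eqref{mp} in these two sets, we find that $u_n$ satisfies
\eqref{sup}. Call the right-hand side of \eqref{sup} $C_0$. Next, by
Assumption \ref{A1},
\begin{equation}\label{hb}
|h(u_n,Du_n,x)|\leq\gb|Du_n|+K_0C_0+\bar G .
\end{equation}
Thus \eqref{ineq} holds with $f=2K_0C_0+2\bar G+K\tau_0$, and we fix this
$f$.

\emph{Step 2: the hypothesis of Lemma \ref{lem:main}.} Choose $\sigma>0$
with $\omega_F(\sigma)\leq\kappa/3$. Choose $r_0\in(0,R_0]$ with
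$\|2\gb\|_{L_d(B_{r_0}(x))}\leq\kappa$ for all $x\in\Omega$. Let $r_n$ be
the largest of the numbers $2^{-j}r_0$, $j\geq0$, for which
$\omega_{u_n}(r_n)\leq\sigma$.

In any ball $B\subset\Omega$ of radius at most $r_n$, Lemma \ref{lem:net}
applies to $u_n$. By \eqref{str}, \eqref{contr}, \eqref{hb}, and the
inequality $|h-h_n|\leq|h|$,
$$
|\bar F^{(n)}(D^2u_n)|=|H_n[u_n]-\bar F^{(n)}(D^2u_n)|
\leq\beta|D^2u_n|+2\gb|Du_n|+f .
$$
Since $\bar F^{(n)}$ is convex, elliptic, and zero at the origin, Lemma
\ref{lem:main} applies to $u_n$ in any open $\cO\subset\Omega$, with any
$\rho\leq r_n$.

\emph{Step 3: $\inf_nr_n>0$.} Suppose that $r_n\to0$ along a subsequence.
By the maximality of $r_n$, there are $x_n,y_n\in\Omega$ with
$$
|x_n-y_n|\leq2r_n,\qquad|u_n(x_n)-u_n(y_n)|>\sigma .
$$
We may assume that $x_n$ converges. By the first assertion of Lemma
\ref{lem:comp}, its limit lies in $\Omega$.

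Fix $m\geq3$ and set $v_n(x)=u_n(x_n+mr_nx)$. For large $n$, apply Lemma
\ref{lem:main} with $\cO=B_{3mr_n}(x_n)$ and $\rho=r_n$. After rescaling it
gives
$$
\|D^2v_n\|_{L_p(B_2)}\leq N(mr_n)^{2-d/p}\|f\|_{L_p(\Omega)}+Nm^2C_0 .
$$
So $v_n$ is bounded in $W^2_p(B_2)$. Let $\tilde a_n(x)=a_n(x_n+mr_nx)$. By
\eqref{ineq} and the inequalities of H\"older and Sobolev,
\begin{equation*}
\begin{split}
\|\tilde a_n\cdot D^2v_n\|_{L_p(B_2)}\leq{}&
N\|\gb\|_{L_d(B_{2mr_n}(x_n))}\|v_n\|_{W^2_p(B_2)}\\
&+(mr_n)^{2-d/p}\|f\|_{L_p(\Omega)},
\end{split}
\end{equation*}
which tends to zero. Hence \eqref{osc} yields
$$
\sigma\leq\limsup_{n}\,\osc_{B_{3/m}}v_n\leq N(3/m)^\alpha C_0,
$$
with $N$ independent of $m$. This is false for large $m$.

\emph{Step 4: the limit.} By Steps 2 and 3, the sequence $u_n$ is bounded
in $W^2_p(\Omega^\rho)$ for every $\rho>0$. By Lemma \ref{lem:comp},
$u_n\Rightarrow u$ along a subsequence, and $u$ satisfies \eqref{sup}.

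We have $H_n(\sfu',M,x)=H(\sfu',M,x)$ whenever $|M|\leq n$ and
$|h(\sfu',x)|\leq n$. Since $H$ is continuous in $\sfu'$, it follows that
$$
H_n(u_n,Du_n,M,x)\to H(u,Du,M,x)
$$
for almost all $x$ and all $M$. Lemma \ref{lem:lim} now gives $H[u]=0$.
\end{proof}

\end{document}
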